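\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\cu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\writhe}{wr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sing}{sing}

\title{A Short Proof that Cascades Compute\\ Morse-Bott Embedded Contact Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

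\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be a contact form on a closed three-manifold whose Reeb orbits come in Morse-Bott circles. Yao proved that, when the almost complex structure satisfies a transversality condition, a count of holomorphic cascades of ECH index one computes embedded contact homology. That proof combines a long case analysis of indices with a gluing theorem that occupies a separate paper. We give a short proof of the same theorem which uses neither. The index analysis becomes one inequality for a bipartite graph, and the gluing becomes one application of the contraction principle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Embedded contact homology}
Let $(Y,\xi)$ be a closed connected contact three-manifold. Its embedded contact homology $ECH(Y,\xi)$ is defined from a nondegenerate contact form and a generic almost complex structure on $\R\times Y$. The generators are finite collections of Reeb orbits with multiplicities, and the differential counts holomorphic currents of ECH index one; see \cite{Hut14}. We work over $\Z_2$ throughout.

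\subsection{Morse-Bott theory}
The contact forms whose holomorphic curves can be found explicitly are usually symmetric, and their Reeb orbits foliate tori. This happens on $T^3$ \cite{HS06} and on boundaries of toric domains (see \cite{MST26} for a recent application). Following Bourgeois \cite{Bou02} and Frauenfelder \cite{Fra04}, one then counts \emph{cascades}: sequences of holomorphic curves whose ends are joined by gradient flow lines on the circles of orbits. One has to show that cascades correspond to the holomorphic curves of a small nondegenerate perturbation.

Such correspondences were proved by Bourgeois and Oancea for symplectic homology \cite{BO09} and by Oh and Zhu for a related Floer equation \cite{OZ11}. For ECH, cascades with one level are treated by Colin, Ghiggini and Honda, with an appendix written with Yao \cite{CGH}. Yao \cite{Yao22b} treats any number of levels, using the gluing theorem of \cite{Yao22a}.

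\subsection{Main result}
We reprove the main theorem of \cite{Yao22b} (Theorems 1.1 and 7.1 there). The cascade complex $(C^{MB}_*,\p_{MB})$ and the transversality condition called ``good'' are recalled in Section \ref{sec:cascades}.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a Morse-Bott contact form for $(Y,\xi)$ all of whose Reeb orbits come in $S^1$ families, and let $J$ be good. Then there are finitely many cascades of ECH index one between any two generators, $\p_{MB}^2=0$, and there is an isomorphism of graded vector spaces
\[
H_*(C^{MB}_*,\p_{MB})\cong ECH_*(Y,\xi).
\]
Below any given action level, $(C^{MB}_*,\p_{MB})$ is the ECH chain complex of a small nondegenerate perturbation of $(\lambda,J)$.
\end{theorem}

We do not revisit the other results of \cite{Yao22b}, which concern criteria for transversality, tree like cascades and toric domains.

\subsection{Technical overview}
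We keep Yao's strategy, which is to classify the cascades of index one and then match them with perturbed curves. Both halves become much shorter.

\emph{The index.} In \cite[\S5]{Yao22b} the ECH and Fredholm indices are compared level by level. This requires separate accounting for free and fixed trivial cylinders, for top, middle and bottom levels, and for the two signs of tori. We instead follow each unit of multiplicity through the trivial cylinders until it meets a nontrivial curve. Of the two ends that it joins, exactly one is forced to wind around its orbit, and the writhe of that end pays for the multiplicity. The result is the single inequality \eqref{eq:master}, which excludes breaking and describes the cascades of index one.

\emph{The gluing.} In \cite{Yao22a} a coupled system of equations is solved in stages, using two pregluings, and surjectivity needs a separate analysis. We write necks as graphs, vary their lengths by rescaling, and measure errors against the weight $\dt+e^{-\kappa d}$. Here $\dt$ is the size of the perturbation and $d$ is the distance into the neck. The gluing equation is then smooth with bounds independent of $\dt$. As the weight is bounded below, the estimate that gives existence also gives uniqueness in an \emph{unweighted} neighborhood, and this yields surjectivity. We only need to glue embedded curves, so the theorem of \cite{Yao22a} remains more general.

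We also supply two steps left implicit in \cite{Yao22b}: a genus bound that is uniform in $\dt$, and the passage from bounded to unbounded action.

No result of \cite{Yao22a,Yao22b} is used. We quote the foundations of nondegenerate ECH and standard asymptotic, Fredholm and compactness theory, and we borrow several ideas. Lemma \ref{lem:single} is Hutchings' adjunction and writhe argument \cite{Hut02}, whose Morse-Bott form is in \cite[\S5]{Yao22b}. Excluding branched covers by the Fredholm index is also from \cite{Yao22b}. Describing glued curves by normal sections follows \cite{HT09}. Lemma \ref{lem:linear} is a variant of the three-interval method \cite{MT09,OZ11}. Bounding an inverse by contradiction in weighted H\"older spaces is a familiar technique; see for instance \cite{PR00}. The slicing in Lemma \ref{lem:chern} is in the spirit of \cite{FH23}, and the rank argument in Section \ref{sec:compute} is standard for persistence modules.

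\section{Review of ECH}\label{sec:review}
The references for this section are \cite{Hut02,Hut09,Hut14}. Let $\lambda$ be a contact form with Reeb field $R$, and let $a$ be the $\R$ coordinate on $\R\times Y$. Our almost complex structures are \emph{compatible}: $J$ is $\R$-invariant, $J\p_a=R$, $J\xi=\xi$, and $d\lambda(\cdot,J\cdot)$ is a metric on $\xi$. All curves have finite energy.

An \emph{orbit set} is a finite sum of simple Reeb orbits with positive integer multiplicities, and its action is the corresponding sum of periods. A \emph{current} $\cC$ is such a sum of connected simple holomorphic curves, called its components. Its positive and negative ends define orbit sets $\p_\pm\cC$. A component is \emph{trivial} if it is the cylinder over an orbit.

Given a trivialization $\tau$ of $\xi$ over the orbits, there are a relative Chern class $c_\tau$ and a relative intersection pairing $Q_\tau$. They depend only on relative homology classes, are respectively linear and bilinear under sums, and are additive under concatenation. We write $Q_\tau(\cC)=Q_\tau(\cC,\cC)$. For distinct connected simple curves $C,C'$ there are the topological identities
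\begin{equation}\label{eq:adj}
c_\tau(C)=\chi(C)+Q_\tau(C)+\writhe_\tau(C)-2\sing(C),\qquad Q_\tau(C,C')=C\cdot C'-\lk_\tau(C,C').
\end{equation}
Here $C\cdot C'\ge0$, and $\sing(C)\geq0$ vanishes only if $C$ is embedded. The writhe $\writhe_\tau$ and linking number $\lk_\tau$ are those of the braids at the positive ends minus those at the negative ends.

If $\lambda$ is nondegenerate, put $CZ^I(\sum m_i\gamma_i)=\sum_i\sum_{k\le m_i}CZ_\tau(\gamma_i^k)$. The ECH index of a current and the Fredholm index of a curve are
\[
I(\cC)=c_\tau(\cC)+Q_\tau(\cC)+CZ^I(\p_+\cC)-CZ^I(\p_-\cC),\qquad \ind(u)=-\chi(u)+2c_\tau(u)+CZ(u),
\]
where $CZ(u)$ is the signed sum of the Conley-Zehnder indices of the ends. The ECH complex is generated by the orbit sets in which hyperbolic orbits have multiplicity one. For generic $J$ its differential counts the currents with $I=1$ up to translation. It is graded by homotopy classes of plane fields; the degree of a generator depends only on its orbits, their multiplicities and their Conley-Zehnder indices. The generators of action less than $L$ span a subcomplex with homology $ECH^L(\lambda)$, and $\varinjlim ECH^L(\lambda)=ECH(Y,\xi)$. We use two further facts.

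\begin{itemize}
\item[(E1)] For generic $J$, a current with $I=1$ consists of trivial cylinders and one embedded connected curve $u$ of multiplicity one, with $\ind(u)=1$. At an elliptic orbit whose rotation angle is positive and small relative to the multiplicities, all positive ends of $u$ are simply covered and $u$ has at most one negative end. For a small negative angle the two signs of ends exchange roles. See \cite[\S3]{Hut14}.
\item[(E2)] If $\lambda_1,\lambda_2$ are nondegenerate contact forms for $\xi$ with $\frac12\lambda_1<\lambda_2<2\lambda_1$, there are degree preserving maps $ECH^L(\lambda_1)\to ECH^{2L}(\lambda_2)$ and $ECH^L(\lambda_2)\to ECH^{2L}(\lambda_1)$. They commute with the maps induced by inclusion, and their composites are induced by inclusion. These are the rescaled cobordism maps of \cite[Theorem 1.9]{HT13}; see \cite[\S3]{CGH}, and \cite{CG13,Ram18} for the grading.
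\end{itemize}

\section{Morse-Bott setup and compactness}\label{sec:setup}

\subsection{Morse-Bott tori}
From now on $\lambda$ is as in Theorem \ref{thm:main}. Its simple orbits foliate tori, the orbits in one torus have a common period $\ell$, and finitely many tori have period below any given bound. Near a torus choose coordinates $(z,x,y)$, with $z\in\R/\ell\Z$, in which the torus is $\{y=0\}$ and along it $R=\p_z$ and $(\p_x,\p_y)$ is an oriented frame of $\xi$. This frame is our trivialization $\tau$. Thus $x$ is a coordinate on the circle of orbits. (Going once around the circle may shift $z$ by a constant, which has no effect below.)

On each circle of orbits fix a Morse function $f$ with two critical points. Averaging $|\p_x|^2$ over the orbits gives a metric on the circle. Let $v(x)\p_x$ be the gradient of $f$ and $\phi^t$ its flow. Under the convention $J\p_x=\p_y$ of \cite{Yao22a}, on which \cite{Yao22b} relies, one has $|\p_x|=1$ and $v=f'$. We do not need that convention.

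A \emph{neck} of multiplicity $q$ is the graph $\{(a,z,x,y)=(s,z,w(s,z))\}$ of an $\R^2$-valued function $w$, with $y$ and $w_z$ small. Here $s$ ranges over an interval and $z\in\R/q\ell\Z$. A neck is $J$-holomorphic when $\p_a+w_s$ lies in the complex line through $\p_z+w_z$. This is an equation
\[
w_s=F_0(z,w,w_z),\qquad F_0(z,(x,0),0)=0.
\]
The linearization of $F_0$ at $(x,0)$ is the asymptotic operator $A_x$. It is self-adjoint for the $L^2$ metric defined by $J$. By the Morse-Bott condition its kernel is spanned by $\be=(1,0)$. Put $\Pi_x\psi=\langle\psi,\be\rangle/\langle\be,\be\rangle$. For all $x$ we have
\[
A_x\be=0,\qquad \Pi_xA_x=0,\qquad \Pi_x\be=1.
\]

We recall the asymptotics of $J$-holomorphic curves \cite{HWZ96,Sie08}. Every end $e$ is a neck, of some multiplicity $q_e$, converging to a constant $(x_e,0)$. Take two sheets of ends of the same sign at the same orbit $x$; they may belong to the same end, or to a trivial cylinder. On a common cover, their difference either vanishes identically or equals $e^{\Lambda s}(\varphi(z)+o(1))$ in every $C^k$. Here $\varphi$ is an eigenfunction of $A_x$ with eigenvalue $\Lambda$, which is negative at positive ends and positive at negative ends. The winding number of $\varphi$ is nondecreasing in $\Lambda$, and each integer is attained by exactly two eigenvalues, counted with multiplicity \cite{HWZ95}.

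Since $\be$ has winding number zero, exactly one nonzero eigenvalue has winding number zero. The torus is \emph{positive} if this eigenvalue is negative, and \emph{negative} otherwise.

\begin{definition}
An end is \emph{twisting} if it is a negative end on a positive torus or a positive end on a negative torus. Otherwise it is \emph{flat}.
\end{definition}

The winding number of a difference of sheets is therefore at most zero at positive ends, at least zero at negative ends, and \emph{nonzero at twisting ends}.

\subsection{The perturbation}
Put $\mu(\max f)=1$, $\mu(\min f)=0$ on a positive torus, and $\mu(\max f)=0$, $\mu(\min f)=-1$ on a negative torus. Extend $\mu$ linearly to orbit sets made of critical points of $f$.

Fix $L$ which is not the action of an orbit set. Near the tori of period less than $L$, extend $f$ by a cutoff in $y$. Let $\lambda_\dt=e^{\dt f}\lambda$, and let $J_\dt$ be compatible with $\lambda_\dt$ and equal to $J$ on $\xi$. By \cite[\S2]{Bou02}, for small $\dt>0$ the orbits of $\lambda_\dt$ of action less than $L$ are nondegenerate and cover critical orbits $\gamma$, with $CZ_\tau(\gamma^k)=\mu(\gamma)$. The orbit $\gamma$ is hyperbolic if $\mu(\gamma)=0$, and otherwise it is elliptic with a small rotation angle of sign $\mu(\gamma)$. In particular $CZ^I=\mu$ below action $L$.

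We perturb $(\lambda_\dt,J_\dt)$ further, by $O(\dt^2)$ in every $C^k$ and without changing the orbits of action less than $L$, so that $\lambda_\dt$ is nondegenerate and $J_\dt$ is generic. The equation for a $J_\dt$-holomorphic neck is then $w_s=F_\dt(z,w,w_z)$, with $F_\dt=F_0+O(\dt)$ in every $C^k$.

\begin{lemma}\label{lem:normal}
After pulling back $(\lambda_\dt,J_\dt)$ by a diffeomorphism of $Y$ which is $O(\dt)$-close to the identity and fixes the critical orbits, we have in every $C^k$
\begin{equation}\label{eq:drift}
F_\dt(z,(x,0),0)=\dt v(x)\be+O(\dt^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $\nabla f$ be the gradient of $f$ along $\xi$. The Reeb field of $e^{\dt f}\lambda$ is $e^{-\dt f}(R-\dt J\nabla f)$, so $-J_\dt R=e^{\dt f}\p_a+\dt\nabla f+O(\dt^2)$. Hence $F_\dt(z,(x,0),0)=\dt\nabla f+O(\dt^2)$. Since $\Pi_x\nabla f=v(x)$, there is a unique $k_x\perp\be$ with $A_xk_x=v(x)\be-\nabla f$, and $k_x=0$ for critical $x$. Extend $k$ to a vector field with no $\p_z$ component. Pulling back by its time $\dt$ flow adds $\dt A_xk_x+O(\dt^2)$ to $F_\dt(z,(x,0),0)$.
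\end{proof}

We assume \eqref{eq:drift} from now on. Constants in $O(\cdot)$ may depend on $L$, but never on $\dt$ or on the length of a neck.

\subsection{Estimates on necks}
For an $\R^2$-valued function $\psi(s,z)$, let $|\psi|_{k,s}$ be its H\"older $C^{k,1/2}$ norm over the part of its domain within distance one of $s$. Put
\[
[\psi]_s=\min_{c\in\R}|\psi-c\be|_{1,s}.
\]

\begin{lemma}\label{lem:linear}
There are constants $M,K$ such that, for all orbits $x$ with $q\ell<L$ and all $\psi$ defined for $|s|\le M+1$,
\[
[\psi]_0\le\tfrac18\sup_{|s|\le M}[\psi]_s+K\sup_{|s|\le M}|(\p_s-A_x)\psi|_{0,s}.
\]
\end{lemma}
\begin{proof}
Otherwise take counterexamples with $M,K\to\infty$, normalized so that $|\psi|_{1,0}=[\psi]_0=1$. By Schauder estimates a subsequence converges in $C^{1,1/2}_{loc}$ to a solution of $\p_s\psi=A_x\psi$ on the whole cylinder, with $[\psi]_0=1$ and $[\psi]_s\le8$. It grows at most linearly, so expanding in eigenfunctions shows that it is a constant multiple of $\be$. This contradicts $[\psi]_0=1$.
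\end{proof}

Fix $\kappa>0$ so that $e^{\kappa M}\le2$ and $2\kappa<|\Lambda|$ for every nonzero eigenvalue $\Lambda$ of these operators $A_x$. On a neck, let $d(s)$ be the distance from $s$ to the boundary of its interval.

\begin{lemma}\label{lem:neck}
Let $\ep,\dt>0$ be small, and let $w$ be a $J_\dt$-holomorphic neck with $q\ell<L$ and $[w]_s\le\ep$ for all $s$. Put $\omega=\dt+\ep e^{-\kappa d}$. Then there is a function $\bar x(s)$ with
\[
|w-(\bar x(s),0)|_{1,s}=O(\omega),\qquad \bar x'=\dt v(\bar x)+O(\omega^2).
\]
\end{lemma}
\begin{proof}
Let $H=\sup[w]_s/\omega(s)$, which is finite. Where $d\le M+1$ this ratio is $O(1)$. If $d(s_0)>M+1$, then for $|s-s_0|\le M+1$ the function $w$ is within $O(\ep)$ of a constant $(x,0)$, so $(\p_s-A_x)w=O(\dt+\ep[w]_s)$. Lemma \ref{lem:linear} gives
\[
[w]_{s_0}\le\tfrac14\sup_{|s-s_0|\le M}[w]_s+O(\dt)\le\big(\tfrac12H+O(1)\big)\omega(s_0).
\]
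Hence $H=O(1)$. Since $\Pi_x\be=1$, the $x$-derivative of $\Pi_xw(s,\cdot)$ is $O(\omega)$, so the equation $\Pi_{\bar x}w(s,\cdot)=\bar x$ defines $\bar x(s)$. Differentiating it gives $(1+O(\omega))\bar x'=\Pi_{\bar x}w_s$. Finally $w_s=A_{\bar x}w+\dt v(\bar x)\be+O(\omega^2)$ by \eqref{eq:drift}, and $\Pi_{\bar x}A_{\bar x}=0$.
\end{proof}

\subsection{Compactness}
The next lemma will provide the genus bound needed for SFT compactness.

\begin{lemma}\label{lem:chern}
For small $\dt$, every $J_\dt$-holomorphic curve $u$ whose positive ends have total action less than $L$ satisfies $c_\tau(u)=O(1)$.
\end{lemma}
\begin{proof}
We have $c_\tau(u)=\int_u\Omega$, where $\Omega$ is the Chern form of a connection on $\xi$ which is trivial with respect to $\tau$ near the tori of period less than $L$. So it suffices to bound the area of $u$ over the support of $\Omega$. Let $R_\dt$ be the Reeb field of $\lambda_\dt$.

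Consider loops $\gamma$ that meet this support, parametrized so that $\lambda_\dt(\dot\gamma)=1$, with period $T\le L$. We claim that $T\le K'\int|\dot\gamma-R_\dt|^2$ for some constant $K'$ and all small $\dt$. Otherwise there are such loops with $\dt\to0$ and $T^{-1}\int|\dot\gamma-R_\dt|^2\to0$. If $T\to0$, they lie in a chart, where $\dot\gamma$ has mean zero and the mean of $R_\dt$ stays away from zero; this is impossible. So a subsequence converges to a closed orbit of $R$ of period at most $L$ meeting the support of $\Omega$, which is also impossible.

Along a regular level set $\gamma$ of $a|_u$, the forms on $u$ satisfy $d\lambda_\dt=|\dot\gamma-R_\dt|^2\,da\wedge\lambda_\dt$, and $\int_\gamma\lambda_\dt\le L$ by Stokes' theorem. Apply the claim to the components of the level sets and integrate in $a$. The area $\int(da\wedge\lambda_\dt+d\lambda_\dt)$ over the support of $\Omega$ is then at most $(K'+1)\int_ud\lambda_\dt\le(K'+1)L$.
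\end{proof}

We use SFT compactness only in the following weak form, which does not say where the necks go. It is the bubbling off part of that theorem, and depends only on the smooth convergence of $(\lambda_\dt,J_\dt)$ to $(\lambda,J)$.

\begin{theorem}[{\cite[\S\S10, 11.2]{BEHWZ}}]\label{thm:sft}
Let $\dt_\nu\to0$, and let $u_\nu$ be connected $J_{\dt_\nu}$-holomorphic curves of bounded genus whose positive ends have total action less than $L$. After passing to a subsequence there are heights $a^1_\nu>\dots>a^m_\nu$, with $m\ge0$ and with differences tending to infinity, such that:
\begin{enumerate}
\item[(i)] the translates of $u_\nu$ by $-a_\nu^k$ Gromov converge on compact sets to a stable nodal $J$-holomorphic curve $u^k$, possibly disconnected;
\item[(ii)] for every $\ep>0$ there is $a_0$ such that, for large $\nu$, the part of $u_\nu$ at distance at least $a_0$ from these heights is a union of necks with $[w]_s\le\ep$.
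\end{enumerate}
\end{theorem}

\section{Cascades and transversality}\label{sec:cascades}

\begin{definition}
Let $\alpha,\beta$ be orbit sets made of critical points of $f$. A \emph{cascade} $\cu$ from $\alpha$ to $\beta$ consists of $J$-holomorphic currents $\cC_1,\dots,\cC_n$, called levels and each taken up to translation, and times $T_1,\dots,T_{n-1}\in[0,\infty)$, such that
\[
\alpha=\phi^{\infty}(\p_+\cC_1),\qquad \p_-\cC_i=\phi^{T_i}(\p_+\cC_{i+1}),\qquad \beta=\phi^{-\infty}(\p_-\cC_n).
\]
Each level must have a nontrivial component, with one exception. A \emph{bare} cascade has a single level, made of one noncritical trivial cylinder of multiplicity one, taken up to the flow, and any number of critical trivial cylinders. The ECH index of a cascade is
\[
I(\cu)=\sum_i\big(c_\tau(\cC_i)+Q_\tau(\cC_i)\big)+\mu(\alpha)-\mu(\beta).
\]
\end{definition}

A bare cascade is just a complete flow line, and has $I=1$. Because $\tau$ extends over each torus, annuli in the tori contribute nothing to $c_\tau$ or $Q_\tau$. So $I(\cu)$ is the ECH index, for $\lambda_\dt$, of the relative homology class obtained by joining the levels with such annuli.

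A \emph{generator} is an orbit set made of critical points in which those with $\mu=0$ have multiplicity one. The generators form a basis of $C_*^{MB}$, graded as for $\lambda_\dt$. The coefficient $\langle\p_{MB}\alpha,\beta\rangle$ is the number modulo two of cascades from $\alpha$ to $\beta$ with $I=1$.

For a nontrivial component $C$, let $\cM(C)$ be the moduli space of nearby curves, where ends at critical orbits are held in place and the other ends may move. For a noncritical trivial cylinder, $\cM(C)$ is the family of nearby trivial cylinders. Critical trivial cylinders are left out of the next definition. Put $t_i=T_i+\dots+T_{n-1}$, and choose a function $\sigma$ on the noncritical orbits with $\sigma'=1/v$. The \emph{phase} of a noncritical end $e$ on level $i$ is
\[
p_e=\sigma(x_e)-t_i.
\]
Ends that are joined by the flow stay joined exactly when their phases stay equal.

\begin{definition}\label{def:good}
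Given a cascade, forget the multiplicities of its components. For each $i<n$ and each noncritical orbit $x$ in $\p_+\cC_{i+1}$, list the positive ends of level $i+1$ at $x$ and the negative ends of level $i$ at $\phi^{T_i}(x)$. If there are $k$ of them, impose $k-1$ equations saying that their phases agree.

We call $J$ \emph{good} if, for every cascade, the spaces $\cM(C)$ are regular and all these equations have linearly independent differentials. The variables are the components of the levels and the nonzero times $T_i$.
\end{definition}

\begin{remark}
In the language of \cite{Yao22b}, our cascades are the height one cascades of currents and the free cylinders, and forgetting multiplicities gives the reduced cascade. Definition \ref{def:good} says that the fiber product describing each reduced cascade is transverse, which is the condition of \cite[\S4]{Yao22b}. The two generators $(\mathcal T,\pm,m)$ there are our two generators of total multiplicity $m$ on a torus $\mathcal T$. The differential there counts the same cascades, viewed as curves whose trivial cylinders are unbranched.
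\end{remark}

\section{The ECH index of a cascade}\label{sec:index}

\subsection{Single curves}
Call an end \emph{fixed} if it is a positive end at a minimum of $f$ or a negative end at a maximum, and \emph{free} otherwise. Put $\mu(e)=\mu(\phi^\infty x_e)$ for a positive end and $\mu(e)=-\mu(\phi^{-\infty}x_e)$ for a negative end. In every case
\begin{equation}\label{eq:mu}
\mu(e)=\mathbf 1_{e\text{ free}}-\mathbf 1_{e\text{ twisting}}.
\end{equation}
For a connected simple curve $C$ define
\[
\ind(C)=-\chi(C)+2c_\tau(C)+\sum_e\mu(e),\qquad I(C)=c_\tau(C)+Q_\tau(C)+\sum_eq_e\mu(e).
\]
Suppose that $J$ is good and $C$ is nontrivial, with $b_C$ free ends at critical orbits. The Morse-Bott index formula \cite{Bou02,Wen10} and the $\R$ action give
\begin{equation}\label{eq:dim}
\ind(C)-b_C=\dim\cM(C)\ge1.
\end{equation}

\begin{lemma}\label{lem:single}
Let $C,C'$ be connected simple curves, with $C$ nontrivial.
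\begin{enumerate}
\item[(a)] $I(C)\ge\ind(C)+\sum_{e\text{ free}}(q_e-1)$. If equality holds, then $C$ is embedded and no two of its twisting ends lie at the same orbit.
\item[(b)] $Q_\tau(C,C')\ge\sum\gcd(q_e,q_{e'})$, summed over the pairs of twisting ends $e$ of $C$ and $e'$ of $C'$ at the same orbit. In particular $Q_\tau(C)\ge\sum_{e\text{ twisting}}q_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The writhe of a braid is the total rotation of the differences of its ordered pairs of sheets. Group these pairs into cycles under the monodromy. An end $e$ gives $q_e-1$ cycles, and two ends of the same sign at the same orbit give $2\gcd(q_e,q_{e'})$ cycles. By the winding bounds of Section \ref{sec:setup}, each cycle contributes at least $0$ to $-\writhe_\tau(C)$, and at least $1$ if its ends are twisting. By \eqref{eq:adj},
\[
I(C)-\ind(C)=2\sing(C)-\writhe_\tau(C)+\sum_e(q_e-1)\mu(e),
\]
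so (a) follows from \eqref{eq:mu}. For (b), replace $C'$ by a translate if $C'=C$. Each pair of ends gives $\gcd(q_e,q_{e'})$ cycles in $-\lk_\tau(C,C')$, with the same bounds, and we apply \eqref{eq:adj} again.
\end{proof}

\subsection{Multiple levels}
Let $\cu$ be a cascade from $\alpha$ to $\beta$ which is not bare. Let $\cV$ be the disjoint union over the levels of their sets of nontrivial components, and let $m_C$ be the multiplicity of $C\in\cV$. By an \emph{end of $\cu$} we mean an end of some $C\in\cV$.

Between consecutive levels, pair off the units of multiplicity along the flow, and continue them through the trivial cylinders. This produces \emph{strands}. A strand runs down from $\alpha$ or a negative end of $\cu$ to $\beta$ or a positive end of $\cu$, and exactly $m_Cq_e$ strands stop at the end $e$ of $C$. A strand is \emph{critical} if it sits at a critical orbit, and \emph{internal} if it joins two ends of $\cu$. Let $N$ be the number of noncritical internal strands.

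\begin{proposition}\label{prop:index}
Let $J$ be good. Then every cascade has $I(\cu)\ge1$. If $I(\cu)=1$ and $\cu$ is not bare, the following hold.
\begin{enumerate}
\item[(a)] Each level has exactly one nontrivial component $C_i$, which is embedded and has multiplicity one. All $T_i$ are positive.
\item[(b)] Every end of $\cu$ at a critical orbit is fixed, and every strand from $\alpha$ to $\beta$ is critical. The internal strands are noncritical and match $N$ disjoint pairs of simply covered ends. This matching does not depend on the choice of strands.
\item[(c)] $\sum_i\ind(C_i)=N+1$. The equations $p_e=p_{e'}$ for the matched pairs cut out $\cu$ transversely as an isolated point of $\prod_i(\cM(C_i)/\R)\times(0,\infty)^{n-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume that $\cu$ is not bare. Translating one component of a level changes neither its ends nor the index. So we may assume that components of a level which are translates of each other coincide.

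\emph{Step 1: the index.} The functions $\mu\circ\phi^{\infty}$ and $\mu\circ\phi^{-\infty}$ are constant along a strand. Their difference is $1$ if the strand is noncritical and $0$ otherwise. Expanding $Q_\tau$ bilinearly, and using that $c_\tau$ and $Q_\tau$ vanish on trivial cylinders, we get
\begin{equation}\label{eq:expand}
I(\cu)=\sum_{C\in\cV}\Big(m_CI(C)+m_C(m_C-1)Q_\tau(C)\Big)+2X+P-N.
\end{equation}
Here $P$ counts the noncritical strands from $\alpha$ to $\beta$. The term $X$ is the sum of $Q_\tau(C,C')$, with multiplicities, over unordered pairs of distinct components in the same level. By Lemma \ref{lem:single}(b), $X\ge0$.

Let $\Gamma$ be the graph whose vertices are the ends of $\cu$ and whose edges are the $N$ noncritical internal strands. An edge joins a positive and a negative end on the same torus, so it joins a twisting end to a flat end. Let $E$ be the set of twisting ends that meet an edge. These ends are free. Writing $m_e$ for the multiplicity of the curve with end $e$, we have
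\begin{equation}\label{eq:N}
N\le\sum_{e\in E}m_eq_e=|E|+\sum_{e\in E}(q_e-1)+\sum_{e\in E}(m_e-1)q_e.
\end{equation}
In \eqref{eq:expand}, parts (a) and (b) of Lemma \ref{lem:single} pay for the last two sums respectively. Therefore
\begin{equation}\label{eq:lower}
I(\cu)\ge\sum_{C\in\cV}m_C\ind(C)-|E|+\sum_{e\notin E\text{ free}}(q_e-1)+2X+P.
\end{equation}

\emph{Step 2: the dimension.} Choose a spanning forest of $\Gamma$, with $r$ edges. Every component of $\Gamma$ with an edge contains a flat end. So $r\ge|E|$, with equality only if each such component contains exactly one flat end.

The two ends of a trivial cylinder have the same phase. Hence the equation $p_e=p_{e'}$ for an edge of $\Gamma$ is a linear combination of the equations of Definition \ref{def:good}. The $r$ equations of the forest are linearly independent combinations, so their differentials are independent. They involve only the spaces $\cM(C)/\R$ for $C\in\cV$ and the nonzero times. Let $n_+\le n-1$ be the number of nonzero times, and let $b=\sum b_C$. By \eqref{eq:dim},
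\[
\Delta:=\sum_{C\in\cV}(\ind(C)-1)-b+n_+-r\ge0.
\]
Substituting this in \eqref{eq:lower} gives
\begin{equation}\label{eq:master}
\begin{split}
I(\cu)-1\ge{}&\sum_{C\in\cV}(m_C-1)\ind(C)+(|\cV|-1-n_+)+b+\Delta\\
&+(r-|E|)+\sum_{e\notin E\text{ free}}(q_e-1)+2X+P.
\end{split}
\end{equation}
Every term on the right is nonnegative, so $I(\cu)\ge1$.

\emph{Step 3: equality.} If $I(\cu)=1$, all these terms vanish, and equality holds in \eqref{eq:N} and in Lemma \ref{lem:single}(a). The first two terms and the lemma give (a). Since $b=0$, all ends at critical orbits are fixed. A critical internal strand would have a free end, so there is none. Since $P=0$, the strands from $\alpha$ to $\beta$ are critical.

Each component of $\Gamma$ with an edge has exactly one flat end. That end is free and not in $E$, so it is simply covered, and the component is a single edge. Thus $N=r=|E|$, and equality in \eqref{eq:N} shows that the ends in $E$ are simply covered too. Now $\Delta=0$ gives (c).

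It remains to see that the matching is unique. By Lemma \ref{lem:single} and $X=0$, no two twisting ends in one level lie at the same orbit, even if we count ends of trivial cylinders. Follow an internal strand from its twisting end. As it leaves that level, its orbit has total multiplicity one. At the next level it therefore meets either a single flat end of $\cu$, where it stops, or a single trivial cylinder. The far end of that cylinder is twisting, so the total multiplicity is again one. Hence the whole strand is forced.
\end{proof}

\section{Gluing}\label{sec:gluing}

Let $J$ be good, and fix a cascade $\cu$ of index one between generators of action less than $L$. It has curves $C_1,\dots,C_n$ and heights $t_1>\dots>t_n=0$. If $\cu$ is bare, let $C_1$ be its noncritical cylinder, with both ends unmatched and $N=0$; then $\sum\ind(C_i)=N+1$ still holds.

Choose $a_0$ so that the $C_i$ consist of necks where $|a|\ge a_0$. Choose normal bundles and exponential maps for the $C_i$ which over these necks are the $(x,y)$-planes and addition. Let $D_i$ be the normal Cauchy-Riemann operator of $C_i$. As $C_i$ is immersed, $T\cM(C_i)$ is the space of solutions of $D_i\psi_i=0$ which converge exponentially at each end $e$ to a constant $\psi_i(e)\be$, with $\psi_i(e)=0$ at fixed ends \cite[\S3]{Wen10}. The number $\psi_i(e)$ is the variation of $x_e$.

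To remove translations, choose a linear functional $\pi_i$ on one normal fiber of $C_i$, with $|a|<a_0$, which is nonzero on $\p_a$ (on $\be$ if $\cu$ is bare). Let $\theta_i$ denote a variation of $t_i$, always with $\theta_n=0$. The following is Proposition \ref{prop:index}(c), and is clear in the bare case.
\begin{itemize}
\item[(R)] Suppose that $\psi_i\in T\cM(C_i)$ and $\pi_i\psi_i=0$ for all $i$, and that
\[
\psi_i(e)/v(x_e)-\psi_j(e')/v(x_{e'})=\theta_i-\theta_j
\]
whenever an end $e$ of $C_i$ is matched with an end $e'$ of $C_j$. Then all $\psi_i$ and $\theta_i$ vanish.
\end{itemize}

\subsection{The gluing equation}
We build a surface $\Sigma_\dt$ from the compact pieces $C_i\cap\{|a|\le a_0\}$, translated up by $t_i/\dt$. Attach a finite neck for each matched pair of ends, and a half-infinite neck for each unmatched end. To the neck at an end $e$ of $C_i$ belongs the flow line $x(t)=\phi^{t-t_i}(x_e)$. Define $d_\dt$ by $e^{-\kappa d_\dt}=\dt^{1/3}$. The neck is the graph of a function $w^0$ which equals the translated end of the curve for $d\le d_\dt$, equals $(x(\dt s),0)$ for $d\ge d_\dt+1$, and interpolates by a cutoff in between. In every $C^k$,
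\begin{equation}\label{eq:w0}
w^0-(x(\dt s),0)=O(e^{-2\kappa d}).
\end{equation}

The unknown is $\Psi=(\psi,\theta)$, where $\psi$ is a normal section over $\Sigma_\dt$ with $\pi_i\psi=0$ for all $i$. It describes the following surface. Take the graph of $\psi$. Translate the $i$th compact piece and its half-infinite necks by $\theta_i/\dt$. Rescale a finite neck from $C_i$ down to $C_j$ to fit, by placing the circle with parameter $s$ at a height $a(s)$ with
\[
a'(s)=1+\vartheta h(\dt s),\qquad\vartheta=\theta_i-\theta_j.
\]
Here $h$ is a fixed bump function of integral one supported in $(t_j,t_i)$. Put $h=0$ on half-infinite necks.

Since $J_\dt$ is $\R$-invariant, this surface is holomorphic along a neck exactly when
\[
\cF(\Psi):=w_s-\big(1+\vartheta h(\dt s)\big)F_\dt(z,w,w_z)=0,\qquad w=w^0+\psi.
\]
Over the compact pieces, the $1$-jets of sections with complex tangent plane form a submanifold of codimension two. We extend $\cF$ as the deviation from this submanifold along a fixed transverse subbundle, chosen near the necks to be the direction of $w_s$. For $\dt=0$ the linearization of $\cF$ along $C_i$ is $D_i$, up to a bundle isomorphism.

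Put $\omega=\dt+e^{-\kappa d}$, with $d=0$ on the compact pieces. We use the norms
\[
\|\Psi\|_0=|\theta|+\|\psi\|_{C^{1,1/2}},\qquad
\|\Psi\|=\|\Psi\|_0+\sup_{\text{necks}}\frac{[\psi]_s}{\omega(s)},\qquad
\|\eta\|'=\|\eta/\omega\|_{C^{0,1/2}}.
\]
The error $\cF(0)$ is $O(\dt)$ for $d\le d_\dt$, is $O(\dt^{2/3})$ in the cutoff region, and is $O(\dt^2)$ beyond it by \eqref{eq:drift}. Hence
\begin{equation}\label{eq:error}
\|\cF(0)\|'=O(\dt^{1/3}).
\end{equation}

Let $D=d\cF(0)$. When $\|\Psi\|_0$ is small, and however large $\|\Psi\|$ may be, we have
\begin{equation}\label{eq:tame}
\|(d\cF(\Psi)-D)\tilde\Psi\|'=O\big(\|\Psi\|\,\|\tilde\Psi\|_0+\|\Psi\|_0\,\|\tilde\Psi\|\big).
\end{equation}
This is clear on the compact pieces. On necks, write $F_\dt=\dt B_0+B_1y+B_2w_z$ with $B_0,B_1,B_2$ bounded in every $C^k$. For $0\le c\le1$, each term of $d^2\cF(c\Psi)(\Psi,\tilde\Psi)$ then contains a factor $\dt$, or a factor $y$ or $w_z$ evaluated on one of $w^0$, $\psi$, $\tilde\psi$. The factor $\dt$ and those from $w^0$ are $O(\omega)$, and those from $\psi$ and $\tilde\psi$ are $O(\omega\|\Psi\|)$ and $O(\omega\|\tilde\Psi\|)$. Bounding the remaining factors by $\|\cdot\|_0$ gives \eqref{eq:tame}.

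\subsection{The linearized operator}

\begin{lemma}\label{lem:inverse}
For small $\dt$ the operator $D$ is invertible, and $\|\Psi\|=O(\|D\Psi\|')$.
\end{lemma}
\begin{proof}
For fixed $\dt$ our norms are equivalent to ordinary H\"older norms. On sections, $D$ is a Cauchy-Riemann type operator on the normal bundle of $\Sigma_\dt$, with the nondegenerate asymptotic operators of $\lambda_\dt$ at its ends. Its index is $\sum\ind(C_i)-N=1$, since $\mu(e)+\mu(e')=1$ for each matched pair. With the $n-1$ parameters $\theta_i$ and the $n$ conditions $\pi_i\psi=0$, the index is zero. So it suffices to prove the estimate.

Suppose instead that $\dt\to0$, $\|\Psi\|=1$ and $\|D\Psi\|'\to0$ along a sequence. We pass to subsequences freely. Then $\theta$ converges. By Schauder estimates, $\psi$ converges in $C^{1,1/2}_{loc}$ on each $C_i$ to a solution of $D_i\psi_i=0$ with $\pi_i\psi_i=0$. Since $[\psi_i]_s\le e^{-\kappa d}$, this solution tends exponentially to a constant $\psi_i(e)\be$ at each end.

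\emph{Step 1: the slow variable.} On a neck put $t=\dt s$, $x=x(t)$ and $\zeta(t)=\Pi_{x}\psi(s,\cdot)$, so that $\psi=\zeta\be+O(\omega)$. We compute $D\Psi$ using \eqref{eq:w0}, and \eqref{eq:drift} together with its $x$-derivative. As $D\Psi=o(\omega)$, this gives
\begin{equation}\label{eq:lin}
(\p_s-A_x)\psi=\dt\big(v'(x)\zeta+\vartheta h v(x)\big)\be+O(\omega^2)+o(\omega)
\end{equation}
in the norms $|\cdot|_{0,s}$, uniformly along the neck. Apply $\Pi_x$, noting that $(\p_x\Pi_x)\psi=O(\omega)$:
\begin{equation}\label{eq:slow}
\dot\zeta=v'(x)\zeta+\vartheta hv(x)+\dt^{-1}\big(O(\omega^2)+o(\omega)\big).
\end{equation}
For any $\ep>0$, the error term tends to zero uniformly where $d\ge\ep/\dt$. Also $\dot\zeta=O(\omega/\dt)$ everywhere, so for any $d_0$ the function $\zeta$ varies by $O(e^{-\kappa d_0}+\ep)$ between $d=d_0$ and $d=\ep/\dt$. Hence $\zeta$ converges, on the interior of its time interval, to a bounded solution of $\dot\zeta=v'(x)\zeta+\vartheta hv(x)$ whose boundary values are the numbers $\psi_i(e)$.

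\emph{Step 2: the limit vanishes.} At a fixed end, nonzero solutions of this equation grow exponentially along the neck. So $\psi_i(e)=0$ there, and $\psi_i\in T\cM(C_i)$. On a finite neck the equation reads $\frac{d}{dt}(\zeta/v(x))=\vartheta h$, which integrates to the condition in (R). Therefore all $\psi_i$ vanish and $\theta\to0$.

By Step 1, $\zeta\to0$ uniformly on bounded time intervals. On the tail of a half-infinite neck, $v'(x)$ has constant sign and is bounded away from zero, and $\dot\zeta=v'(x)\zeta+o(1)$. As $\zeta$ is bounded and starts at $o(1)$, it is $o(1)$ on the whole tail. Thus $\sup|\zeta|\to0$.

\emph{Step 3: the fast variables.} The right side of \eqref{eq:lin} is now $O(\omega^2)+o(\omega)$. On a window of bounded length we may freeze $x$ at a cost of $O(\dt\omega)$, because $A_x\be=0$ for all $x$. Since $[\psi]_s\le\omega$, Lemma \ref{lem:linear} gives
\[
[\psi]_s\le\big(\tfrac14+O(\omega)+o(1)\big)\omega\qquad\text{where }d>M+1.
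\]
For any fixed $d_0>M+1$ we also have $\psi\to0$ in $C^{1,1/2}$ where $d\le d_0+1$. Altogether $\|\Psi\|\le\frac14+O(e^{-\kappa d_0})+o(1)$. For large $d_0$ this contradicts $\|\Psi\|=1$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:glue}
There is $\ep_0>0$ such that, for all small $\dt$, the map $\cF$ has exactly one zero with $\|\Psi\|_0\le\ep_0$. It satisfies $\|\Psi\|=O(\dt^{1/3})$.
\end{proposition}
\begin{proof}
By \eqref{eq:error}, \eqref{eq:tame} and Lemma \ref{lem:inverse}, the map $\Psi\mapsto\Psi-D^{-1}\cF(\Psi)$ is a contraction of a $\|\cdot\|$-ball whose radius is independent of $\dt$. So $\cF$ has exactly one zero in this ball, and its norm is $O(\dt^{1/3})$.

Now let $\Psi$ be any zero with $\|\Psi\|_0\le\ep_0$. Its norm $\|\Psi\|$ is finite because $\omega\ge\dt$. The same three estimates give
\[
\|\Psi\|=O(\|D\Psi\|')=O(\dt^{1/3})+O(\ep_0\|\Psi\|).
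\]
For small $\ep_0$ this forces $\|\Psi\|=O(\dt^{1/3})$, so $\Psi$ lies in the ball.
\end{proof}

The zero describes a $J_\dt$-holomorphic curve, which is smooth by elliptic regularity. Each of its ends has finite energy and stays near a cover of a critical orbit, so it is asymptotic to that cover. Add a trivial cylinder for each critical strand from $\alpha$ to $\beta$ (in the bare case, add the critical cylinders of $\cu$). We obtain a current $G_\dt(\cu)$ from $\alpha$ to $\beta$, of ECH index $I(\cu)=1$.

The cascade can be recovered from $G_\dt(\cu)$ along any sequence $\dt\to0$. Its levels are the limits of translates that have a nontrivial component, and they occur at distances $(T_i+o(1))/\dt$. A bare cascade is determined by the arc of orbits that is swept out. So two distinct cascades give distinct currents, up to translation, for all small $\dt$.

\section{Degeneration and finiteness}\label{sec:finite}
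In this section $J$ is good, $\alpha$ and $\beta$ are generators of action less than $L$, and currents are taken up to translation.

\begin{proposition}\label{prop:onto}
Let $\dt_\nu\to0$, and let $\cC_\nu$ be $J_{\dt_\nu}$-holomorphic currents from $\alpha$ to $\beta$ with $I=1$. Then there is a cascade $\cu$ of index one such that $\cC_\nu=G_{\dt_\nu}(\cu)$ along a subsequence.
\end{proposition}
\begin{proof}
Let $u_\nu$ be the nontrivial component of $\cC_\nu$. We may assume that the trivial cylinders of $\cC_\nu$ do not depend on $\nu$. Since $\ind(u_\nu)=1$, Lemma \ref{lem:chern} bounds the genus, and Theorem \ref{thm:sft} gives limit curves $u^k$.

\emph{Step 1: the limit is one cascade.} By Lemma \ref{lem:neck}, in the time $t=\dt_\nu s$ each neck follows the equation $\dot x=v(x)+O(\dt_\nu)$, up to an error whose integral is $O(\ep^2)$. Let $\nu\to\infty$ and then $\ep\to0$. Along a subsequence, the necks between $u^{k+1}$ and $u^k$ converge to flow lines joining their asymptotic orbits, all of duration $\lim\dt_\nu(a^k_\nu-a^{k+1}_\nu)$. If this is infinite, the flow lines may be broken, and so may those of the outermost necks.

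Regard the $u^k$ as currents, and restore the trivial cylinders of $\cC_\nu$. Delete the levels with no nontrivial component, adding the adjacent durations. Cut at the infinite durations, and count each complete flow line, with its multiplicity, as a bare cascade. We obtain a chain of cascades from $\alpha$ to $\beta$. Their indices add up to $I(\cC_\nu)=1$, because the index depends only on the relative homology class. By Proposition \ref{prop:index}, the chain is a single cascade $\cu$ of index one. Let $C_i$ be its curves, as in Section \ref{sec:gluing}.

\emph{Step 2: there are no nodes or branch points.} By Proposition \ref{prop:index}(a), each nontrivial $C_i$ is covered by exactly one component of the $u^k$, with degree one. All other components are stable constant components or cover trivial cylinders. Therefore $\chi(u_\nu)\le\sum\chi(C_i)$, with equality only if there are no nodes and these covers are unbranched cylinders.

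On the other hand $\ind(u_\nu)=1=\sum\ind(C_i)-N$, so
\[
\chi(u_\nu)-\sum\chi(C_i)=CZ(u_\nu)-\sum_{e\text{ unmatched}}\mu(e).
\]
We check that each critical orbit contributes a nonnegative amount to the right side. Orbits with $\mu=0$ contribute nothing. At an orbit with $\mu=1$, let the positive and negative ends of $u_\nu$ have total multiplicities $m_\pm$. The unmatched ends that flow to this orbit have total multiplicities $m_\pm-j$, where $j\ge0$ counts the strands from $\alpha$ to $\beta$ at this orbit in the limit of $u_\nu$. By (E1) the contribution is at least
\[
\big(m_+-\min(m_-,1)\big)-\big(m_+-j-\min(m_--j,1)\big)\ge0.
\]
The case $\mu=-1$ is symmetric. Hence $\chi(u_\nu)=\sum\chi(C_i)$.

\emph{Step 3: $u_\nu$ is the glued curve.} We now know that $u_\nu$ consists of pieces at heights $a_{i,\nu}$, which converge smoothly to the $C_i$ on compact sets, together with necks. The necks realize the unique matching of Proposition \ref{prop:index}(b). By Lemma \ref{lem:neck} they converge uniformly to their flow lines. This includes the half-infinite necks, since no further complete flow line splits off.

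Adjust each $a_{i,\nu}$ by $o(1)$ so that the section describing $u_\nu$ over $C_i$ is annihilated by $\pi_i$. In the bare case, choose $a_{1,\nu}$ with this property by the intermediate value theorem. Translate so that $a_{n,\nu}=0$, and put $\theta_i=\dt_\nu a_{i,\nu}-t_i$, which tends to zero. Then $u_\nu$ is described by a zero $\Psi$ of $\cF$ with $\|\Psi\|_0\to0$. By Proposition \ref{prop:glue} it is the glued curve. The trivial cylinders are determined by $\alpha$, so $\cC_\nu=G_{\dt_\nu}(\cu)$.
\end{proof}

\begin{theorem}\label{thm:bijection}
There are finitely many cascades of index one from $\alpha$ to $\beta$. For small $\dt$, the map $G_\dt$ is a bijection from them to the $J_\dt$-holomorphic currents from $\alpha$ to $\beta$ with $I=1$.
\end{theorem}
\begin{proof}
There are at most two bare cascades. By Proposition \ref{prop:index}(c), the others are isolated solutions in countably many second countable manifolds, so there are countably many. Suppose that they form an infinite list $\cu_1,\cu_2,\dots$, including the bare ones. Choose $\dt_k\to0$ so that $G_{\dt_k}(\cu_1),\dots,G_{\dt_k}(\cu_k)$ are defined and distinct. By Proposition \ref{prop:onto} there is $j$ with $G_{\dt_k}(\cu_k)=G_{\dt_k}(\cu_j)$ for infinitely many $k$, a contradiction.

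So the set is finite, and $G_\dt$ is defined and injective on it for small $\dt$. If surjectivity failed along a sequence $\dt_\nu\to0$, the missed currents would contradict Proposition \ref{prop:onto}.
\end{proof}

\section{Computing ECH with cascades}\label{sec:compute}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cascades do not increase action, and finitely many generators have action less than $L$. By Theorem \ref{thm:bijection}, for small $\dt$ the part of $(C_*^{MB},\p_{MB})$ below action $L$ equals the ECH complex of $(\lambda_\dt,J_\dt)$ below action $L$. Since $L$ can be arbitrarily large, $\p_{MB}$ is well defined and $\p_{MB}^2=0$.

It remains to let $L\to\infty$. Fix a degree. For $L_1<L_2$ which are not actions of orbit sets, let $\rho(L_1,L_2)$ be the rank, in that degree, of the map from the homology of $C_*^{MB}$ below $L_1$ to its homology below $L_2$. By the previous paragraph with $L=L_2$, this is the rank of $ECH^{L_1}(\lambda_\dt)\to ECH^{L_2}(\lambda_\dt)$ for small $\dt$.

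Fix one nondegenerate contact form $\lambda'$ with $\frac12\lambda<\lambda'<2\lambda$, and let $\rho'$ denote the corresponding ranks for $\lambda'$. For $L_2>4L_1$, applying (E2) to $\lambda'$ and $\lambda_\dt$ gives
\[
\rho'(L_1/2,2L_2)\le\rho(L_1,L_2)\le\rho'(2L_1,L_2/2).
\]
The direct limit of a system of finite dimensional vector spaces with ranks $\rho$ has dimension $\sup_{L_1}\inf_{L_2}\rho(L_1,L_2)$, finite or countably infinite. By the inequalities, this number is the same for $\rho$ and $\rho'$. The two direct limits are the homology of $(C_*^{MB},\p_{MB})$ and $ECH(Y,\xi)$ in the chosen degree, so these are isomorphic.
\end{proof}

\end{document}
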